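\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\OPT{\mathrm{OPT}}
\def\T{\mathcal{T}}
\def\I{\mathcal{I}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A Simple Greedy Algorithm for the Capacitated Location Routing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Capacitated Location Routing Problem asks which depots to open, and how to serve customers from them with vehicles of bounded capacity, so that opening and travel together cost as little as possible. Zhao, Xiao, and Wang proved an approximation ratio of $4.169$ for this problem and, with a second algorithm, a ratio of $4.091$ for splittable demands. Both proofs rest on an LP-rounding theorem for facility location, and the second also needs the Christofides--Serdyukov algorithm. In this paper, we derive both results from one greedy algorithm that has no parameters and uses only minimum spanning trees. The proof is short and self-contained, and it gives the slightly better ratio of $4.071$ for both unsplittable and splittable demands.
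\end{abstract}

\end{frontmatter}

\section{Introduction}
A distribution network pays both for its depots and for the trips made from them, and a saving on one usually raises the other. Location routing treats the two decisions as a single optimization problem.

An instance of Capacitated Location Routing (CLR) places customers and candidate depots in a metric space. Customers have demands, depots have opening costs, and any number of vehicles of capacity $k$ are available. A solution opens some depots and meets all demands by tours, each of which returns to the open depot it left and carries at most $k$. Its cost is the opening cost plus the length of the tours. In \emph{unsplittable} CLR a customer must receive its whole demand from one tour, while in \emph{splittable} CLR several tours may share it.

When all depots are free, CLR is the Multidepot Capacitated Vehicle Routing Problem (MCVRP). When every demand equals $k$, unsplittable CLR is metric Uncapacitated Facility Location (UFL).

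\subsection{Related Work}
We recall the results closest to ours and the sources of the ideas we use.

\textbf{Vehicle Routing.}
The lower bound on routing cost by demand-weighted distances goes back to Haimovich and Rinnooy Kan~\cite{HK85}. For MCVRP, ratio $4$ was obtained by Li and Simchi-Levi~\cite{LS90} in the splittable case and by Harks \emph{et al.}~\cite{HKM13}, through tree splitting, in the unsplittable case. Zhao and Xiao~\cite{ZX25} went slightly below $4$, and Friggstad and M\"omke~\cite{FM25} reached $3.9365$ for unit demands.

\textbf{UFL.}
Byrka and Aardal~\cite{BA10} showed that, for $\gamma\geq1.678$, an optimal LP solution can be rounded at a loss of a factor $\gamma$ in opening cost and $1+2e^{-\gamma}$ in connection cost. \emph{Greedy augmentation} improves a given solution by repeatedly opening the facility with the best ratio of saving to cost. It was introduced by Guha and Khuller~\cite{GK99} and developed in~\cite{CG05,MYZ06}, and Jin \emph{et al.}~\cite{Jin21} analyzed the same rule for general submodular savings. Mettu and Plaxton~\cite{MP03} associated with each facility a radius at which the nearby customers can pay for it. Recently, Hajiaghayi \emph{et al.}~\cite{HMM26} attained the optimal ratio $1.463\ldots$ for UFL. When computing a fractional solution, they turn these radii into customer penalties that can later be removed at no cost.

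\textbf{CLR.}
Harks \emph{et al.}~\cite{HKM13} obtained ratio $4.38$. They open the depots chosen by the Byrka--Aardal algorithm together with those of a spanning forest, in which a depot edge is surcharged by half of the opening cost, and then split the forest into tours. Zhao, Xiao, and Wang~\cite{ZXW25} lowered the ratio to $4.169$ by scaling the opening costs and by tracking the optimal routing and opening costs separately. For splittable CLR they reached $4.091$ by splitting paths extracted from a Christofides--Serdyukov tour. We know of no better ratio and no simpler proof for either variant. For the related problem with a bound on the number of depots, G{\o}rtz and Nagarajan~\cite{GN11} applied local search to the sum of a forest cost and a connection cost.

\subsection{Our Results}
We give a deterministic $4.071$-approximation algorithm, Greedy-Alg, for both unsplittable and splittable CLR (Theorem~\ref{main}). This implies both approximation guarantees of~\cite{ZXW25}. The only outside facts we use are the correctness of Kruskal's algorithm and that a doubled tree can be shortcut to a cycle. The simplification has two sources.

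First, we choose the depots once. Tree splitting bounds the routing cost by a forest term plus a connection term, and the algorithms in~\cite{HKM13,ZXW25} buy a separate set of depots for each. As in~\cite{GN11}, we work with the sum. This sum has diminishing returns in the set of open depots, so greedy augmentation applies to it directly. The resulting gain makes a separate algorithm for splittable demands unnecessary.

Second, we need no UFL algorithm. Greedy augmentation is normally started from a good UFL solution, because its guarantee depends on the initial cost. Instead, we cap each customer's distance to the open depots, using a variant of the Mettu--Plaxton radii; the penalties in~\cite{HMM26} are the closest device we know. Our caps are low enough that even the empty set is a good start (Lemma~\ref{bounds}). They are also high enough that the greedy rule cannot stop while a cap is still in use (Lemma~\ref{caps}). This pair of observations replaces LP rounding and is the main point of the paper. The tree splitting and the greedy calculation are known arguments, and we prove them in full.

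\subsection{Paper Organization}
Section~\ref{sec2} fixes the notation. Section~\ref{sec3} defines the capped cost and compares it with the optimum. Section~\ref{sec4} presents and analyzes Greedy-Alg, and Section~\ref{sec5} concludes.

\section{Preliminaries}\label{sec2}
The input is a complete graph $G=(V\cup U,E,w,\phi,d,k)$ on a set $V$ of $n\geq1$ customers and a set $U$ of $m\geq1$ depots. The edge costs $w$ are nonnegative and symmetric and obey the triangle inequality. Depot $u$ has opening cost $\phi(u)\geq0$, customer $v$ has demand $d(v)>0$, and $k>0$ is the vehicle capacity. Functions are extended to sets and subgraphs by summation. We write $z^+=\max\{z,0\}$ and $w(v,O)=\min_{u\in O}w(v,u)$, with $w(v,\emptyset)=\infty$. The \emph{weight} of a customer is
\[
q(v)\coloneqq 4d(v)/k.
\]
A \emph{tour} is a closed walk that leaves a depot, visits some customers, and returns to that depot.

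\subsection{Formal Problem Definition}
\begin{definition}[\textbf{CLR}]
A solution consists of a set $O\subseteq U$, a multiset $\I$ of tours from depots in $O$, and amounts $x_{vI}\geq0$, positive only if $I$ visits $v$, such that
\begin{enumerate}
\item[(1)] $\sum_{v\in V}x_{vI}\leq k$ for every tour $I\in\I$, and
\item[(2)] $\sum_{I\in\I}x_{vI}=d(v)$ for every customer $v\in V$.
\end{enumerate}
The objective is to minimize $w(\I)+\phi(O)$. In the unsplittable variant, all demands are at most $k$ and we require $x_{vI}\in\{0,d(v)\}$.
\end{definition}

A splittable demand may be far larger than $k$, so identical tours are output once, with their multiplicity. Throughout, $(O^*,\I^*)$ is an optimal solution of the variant under consideration, with amounts $x_{vI}$. We put $\psi^*=w(\I^*)$ and $\phi^*=\phi(O^*)$, so that $\OPT=\psi^*+\phi^*$.

\section{Lower Bounds}\label{sec3}
In this section, we define an estimate $F(O)$ of the cost of routing from $O$ that is finite even for $O=\emptyset$. Two of its values give lower bounds on the optimum.

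The \emph{radius} of a depot $u$ is the largest number $\rho_u\geq0$ with
\begin{equation}\label{radius}
\sum_{v\in V}q(v)\,\bigl(\rho_u-2w(v,u)\bigr)^+=\phi(u).
\end{equation}
As a function of $\rho_u$, the left side starts at $0$ and is continuous, nondecreasing, piecewise linear, and unbounded. Hence the radius exists and can be found by sorting the distances to $u$. Without the factor $2$, this is the radius of~\cite{MP03}. Sums with the factor $2$ occur in dual-fitting analyses for UFL, for example in~\cite{CGLSS25}.

For $O\subseteq U$ and $v\in V$, define two capped distances:
\begin{align*}
a_O(v)&\coloneqq\min\Bigl\{w(v,O),\ \min_{u\in U}\bigl(w(v,u)+\phi(u)/2\bigr)\Bigr\},\\
b_O(v)&\coloneqq\min\Bigl\{w(v,O),\ \min_{u\in U}\bigl(w(v,u)+\rho_u\bigr)\Bigr\}.
\end{align*}
In words, a closed depot may be used at a surcharge. The surcharge $\phi(u)/2$ is the one from~\cite{HKM13}.

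Let $H_O$ be the complete graph on $V$ and a new vertex $r$, where edges between customers keep their cost and edge $rv$ costs $a_O(v)$. Let $M(O)$ be the cost of a minimum spanning tree of $H_O$, and set
\[
R(O)\coloneqq\sum_{v\in V}q(v)\,b_O(v),\qquad F(O)\coloneqq 2M(O)+R(O).
\]
Neither $M$ nor $R$ increases when $O$ grows.

\begin{lemma}\label{bounds}
We have $F(O^*)\leq4\psi^*$ and $F(\emptyset)\leq8\psi^*+2\phi^*$.
\end{lemma}
\begin{proof}
We first bound $M$, as in~\cite{HKM13,ZXW25}. For each $o\in O^*$, concatenate the optimal tours from $o$ into one walk. Keep the first vertex of each walk and, over all walks, one occurrence of each customer, and skip everything else. This gives disjoint paths of total cost at most $\psi^*$ that cover $V$, one starting at each $o\in O^*$. Identifying their depots with $r$ gives a spanning tree on $V\cup\{r\}$. A first edge $ov$ becomes $rv$, which costs at most $w(v,o)$ in $H_{O^*}$ and at most $w(v,o)+\phi(o)/2$ in $H_\emptyset$. Thus
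\[
M(O^*)\leq\psi^*\qquad\text{and}\qquad M(\emptyset)\leq\psi^*+\phi^*/2.
\]

Next, we bound $R$. A tour $I\in\I^*$ that visits $v$ has $w(I)\geq2w(v,O^*)$, so
\begin{equation}\label{radial}
R(O^*)\leq\sum_{v\in V}q(v)\,w(v,O^*)\leq\frac4k\sum_{I\in\I^*}\sum_{v\in V}x_{vI}\,\frac{w(I)}2\leq2\psi^*.
\end{equation}
Assign each customer $v$ to a nearest depot $o\in O^*$. Then
\[
b_\emptyset(v)\leq w(v,o)+\rho_o\leq3w(v,O^*)+\bigl(\rho_o-2w(v,o)\bigr)^+.
\]
Multiply by $q(v)$ and sum over $v$. The first terms add up to at most $6\psi^*$ by~\eqref{radial}. The second terms of the customers assigned to $o$ add up to at most $\phi(o)$ by~\eqref{radius}. Hence $R(\emptyset)\leq6\psi^*+\phi^*$, and both claims follow from $F=2M+R$.
\end{proof}

\section{General CLR}\label{sec4}
In this section, we treat unsplittable and splittable CLR together.

\subsection{The Algorithm}
The \emph{saving} of a depot $u\notin O$ is $\Delta_O(u)\coloneqq F(O)-F(O\cup\{u\})$. As long as some depot saves at least what it costs, Greedy-Alg opens the depot that saves most per unit of cost. It then splits a spanning tree into tours. See Algorithm~\ref{alg}.

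\begin{algorithm}[H]
\caption{A greedy algorithm for CLR (Greedy-Alg)}\label{alg}
\small
\textbf{Input:} An unsplittable or splittable instance $G$.\\
\textbf{Output:} Open depots $O$ and tours $\I$.
\begin{algorithmic}[1]
\State Set $O\coloneqq\{u\in U\mid\phi(u)=0\}$.
\While{some $u\in U\setminus O$ has $\Delta_O(u)\geq\phi(u)$}
\State Add to $O$ a depot $u\in U\setminus O$ maximizing $\Delta_O(u)/\phi(u)$.
\EndWhile
\State Compute a minimum spanning tree of $H_O$. Replace each of its edges $rv$ by the edge from $v$ to a nearest depot in $O$, and call the resulting forest $\T$.\label{forest}
\State Turn $\T$ into tours $\I$ by Lemma~\ref{split}, and return $(O,\I)$.
\end{algorithmic}
\end{algorithm}

Lemma~\ref{caps} below shows that $O\neq\emptyset$ in Step~\ref{forest}. That step attaches each subtree below $r$ to one open depot, so $\T$ covers $V$ and each of its trees has exactly one depot. The last step is the tree splitting of Harks \emph{et al.}~\cite{HKM13}, which is quickest to verify on binary trees.

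\begin{lemma}\label{split}
Let $\T$ be a forest covering $V$ in which each tree has exactly one depot, and let these depots lie in $O$. In polynomial time, one can find tours $\I$ such that $(O,\I)$ is feasible, every customer of demand at most $k$ is served by a single tour, and
\[
w(\I)\leq2w(\T)+\sum_{v\in V}q(v)\,w(v,O).
\]
\end{lemma}
\begin{proof}
Serve each customer $v$ with $d(v)>k$ by $\lceil d(v)/k\rceil\leq2d(v)/k$ equally loaded round trips from a nearest depot in $O$. They cost at most $q(v)w(v,O)$.

Root each tree at its depot. Give every other customer $v$ a new child, a copy of $v$ at distance zero, with \emph{load} $d(v)$. No other vertex has load. Using further copies joined by zero-cost edges, arrange that every vertex has at most two children.

While some tree has load more than $k$, take a lowest vertex whose subtree has load more than $k$. It is not a leaf and so has no load itself. Hence the subtree $S$ of one of its children has load in $(k/2,k]$. Let $X$ be the set of customers whose loads lie in $S$, and let $v\in X$ be closest to $O$. Double $S$ and the edge from $v$ to a nearest depot in $O$, and shortcut to a tour through that depot and $X$. Since $q(X)>2$, this tour costs at most
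\[
2w(S)+2w(v,O)\leq2w(S)+\sum_{z\in X}q(z)\,w(z,O).
\]
Serve $X$ by this tour, and delete $S$.

When a tree has load at most $k$, double it and shortcut to serve its remaining loads from its root. Each edge of $\T$ and each customer is charged at most once, which gives the bound.
\end{proof}

\subsection{The Analysis}
We first show that no cap is in use when the loop ends, so that $F(O)$ pays for actual tours.

\begin{lemma}\label{caps}
Greedy-Alg returns a feasible solution $(O,\I)$ with $w(\I)\leq F(O)$.
\end{lemma}
\begin{proof}
When the loop ends, $\Delta_O(u)<\phi(u)$ for every $u\notin O$.

Suppose that $b_O(v)<w(v,O)$ for some customer $v$. Then $b_O(v)=w(v,u)+\rho_u$ for some $u\notin O$. The function $b_O$ is $1$-Lipschitz, being a minimum of distance functions plus constants. Hence every customer $z$ satisfies
\[
b_O(z)\geq b_O(v)-w(v,z)\geq\rho_u-w(z,u).
\]
Opening $u$ therefore lowers $b_O(z)$ by
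\[
\bigl(b_O(z)-w(z,u)\bigr)^+\geq\bigl(\rho_u-2w(z,u)\bigr)^+.
\]
By~\eqref{radius}, it lowers $R$, and hence $F$, by at least $\phi(u)$, a contradiction. So $b_O(v)=w(v,O)$ for all $v\in V$. In particular, $O\neq\emptyset$.

Suppose that an edge $rv$ of the spanning tree in Step~\ref{forest} has $a_O(v)<w(v,O)$. Then $a_O(v)=w(v,u)+\phi(u)/2$ for some $u\notin O$. Opening $u$ makes this edge cheaper by $\phi(u)/2$, so it lowers $2M$ by at least $\phi(u)$, again a contradiction. So $w(\T)=M(O)$.

Lemma~\ref{split} now gives feasibility and $w(\I)\leq2M(O)+R(O)=F(O)$.
\end{proof}

It remains to bound $F(O)+\phi(O)$. We need that $F$ has diminishing returns, which we check by the standard device of integrating over distance thresholds.

\begin{lemma}\label{returns}
For every $O\subseteq U$, we have $F(O)-F(O^*)\leq\sum_{o\in O^*\setminus O}\Delta_O(o)$.
\end{lemma}
\begin{proof}
For $t\geq0$, let $\mathcal C_t$ be the set of components of the graph on $V$ formed by the edges of cost at most $t$. It does not depend on $O$. By Kruskal's algorithm, the number of edges of cost more than $t$ in a minimum spanning tree of $H_O$ equals the number of components that do not contain $r$ once all edges of cost more than $t$ are removed from $H_O$. Writing $[\cdot]$ for an indicator, we thus have
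\begin{align*}
M(O)&=\int_0^\infty\sum_{C\in\mathcal C_t}[\,a_O(v)>t\text{ for all }v\in C\,]\,dt,\\
R(O)&=\int_0^\infty\sum_{v\in V}q(v)\,[\,b_O(v)>t\,]\,dt.
\end{align*}
View one of these indicators as a function $\chi$ of $O$. The caps do not depend on $O$. So either $\chi\equiv0$, or $\chi(O)=[\,O\cap A=\emptyset\,]$, where $A$ is the set of depots within distance $t$ of $C$ (resp., of $v$). In both cases,
\[
\chi(O)-\chi(O^*)\leq\sum_{o\in O^*\setminus O}\bigl(\chi(O)-\chi(O\cup\{o\})\bigr).
\]
Indeed, all terms on the right are nonnegative. If the left side is $1$, then $A$ misses $O$ and contains some $o\in O^*$, whose term is $1$. Summing and integrating these inequalities proves the lemma.
\end{proof}

The rest is the usual calculation for greedy augmentation~\cite{GK99,CG05,MYZ06}.

\begin{theorem}\label{main}
Greedy-Alg runs in polynomial time and returns a solution of cost at most $4.071\cdot\OPT$, whether demands are unsplittable or splittable.
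\end{theorem}
\begin{proof}
There are at most $m$ iterations, each with $O(m)$ minimum spanning tree computations, so the running time is polynomial.

Call $y=F(O)-4\psi^*$ the \emph{excess} of the current set $O$, and let $y_0$ and $y_1$ be its initial and final values. By Lemma~\ref{bounds} and the monotonicity of $F$, we have $y_0\leq Y\coloneqq4\psi^*+2\phi^*$. By Lemmas~\ref{bounds} and~\ref{returns}, at all times
\begin{equation}\label{excess}
y\leq\sum_{o\in O^*\setminus O}\Delta_O(o).
\end{equation}
Define $p(z)=1$ for $z\leq\phi^*$ and $p(z)=\phi^*/z$ for $z>\phi^*$. This function is nonnegative and nonincreasing on $\mathbb R$.

Consider an iteration that opens $u$ and lowers the excess from $y$ to $y'$, and let $\lambda=(y-y')/\phi(u)$. The loop condition gives $\lambda\geq1$. The greedy choice and~\eqref{excess} give $y\leq\lambda\phi^*$. Hence $1/\lambda\leq p(y)$, and
\[
\phi(u)\leq(y-y')\,p(y)\leq\int_{y'}^{y}p(z)\,dz.
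\]
The initial depots are free, so the final set $O$ has $\phi(O)\leq\int_{y_1}^{y_0}p(z)\,dz$.

When the loop ends, \eqref{excess} gives $y_1\leq\phi^*$. Thus $y_1=\int_0^{y_1}p(z)\,dz$, also when $y_1$ is negative. By Lemma~\ref{caps},
\[
w(\I)+\phi(O)\leq4\psi^*+y_1+\phi(O)\leq4\psi^*+\int_0^{Y}p(z)\,dz.
\]
If $\phi^*=0$, the integral vanishes and we are done. Otherwise it equals $\phi^*\bigl(1+\ln(Y/\phi^*)\bigr)$. For any $\gamma$, this is at most $\gamma\phi^*+e^{-\gamma}Y$, by the inequality $1+\ln s\leq s$ with $s=e^{-\gamma}Y/\phi^*$. Therefore
\[
w(\I)+\phi(O)\leq(4+4e^{-\gamma})\,\psi^*+(\gamma+2e^{-\gamma})\,\phi^*.
\]
For $\gamma=4.035$ we have $e^{-\gamma}<0.0177$, so both coefficients are below $4.071$.
\end{proof}

\section{Conclusion}\label{sec5}
One greedy rule, applied to a capped form of the tree-splitting bound, approximates both variants of CLR within $4.071$, with no subroutine for UFL or for the traveling salesman problem. The term $4\psi^*$ in our bound comes from tree splitting and is present even when all depots are free. Reaching a ratio below $4$, as proposed in~\cite{ZXW25}, along these lines would therefore require a better routing step.

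\end{document}
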